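\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lognorm}[1]{\lVert #1\rVert_{\log}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title[Lattice Cantor measures have no Weyl constant]{Lattice self-similar Cantor measures in $\R^d$ have no Weyl constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-similar measure on $\R^d$ that satisfies the open set condition and has totally disconnected support. We prove that the eigenvalue counting function of the problem $(-\Delta)^su=\lambda u\mu$ is asymptotic to a constant multiple of a power of $\lambda$ if and only if the underlying system is nonlattice. This holds in every dimension and for every real order $s>0$ for which the spectrum is discrete. To our knowledge, the failure of such asymptotics in the lattice case had been established only on the real line. For strongly separated lattice systems we show in addition that the spectrum has gaps.
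\end{abstract}
\maketitle

\section{Introduction}
The vibrations of a membrane whose mass is distributed according to a measure $\mu$ are governed by the Kre\u{\i}n--Feller problem $-\Delta u=\lambda u\mu$. If $\mu$ has a bounded density, then the number $N(\lambda)$ of eigenvalues up to $\lambda$ obeys Weyl's law $N(\lambda)\sim C\lambda^{d/2}$. For self-similar measures the order of growth $\lambda^{\theta}$ of $N$ has been known since the 1990s \cite{NS,Tri}. It is a more delicate matter whether the \emph{Weyl constant} $\lim\lambda^{-\theta}N(\lambda)$ exists.

Renewal theory predicts that the limit exists for nonlattice systems, and that for lattice systems $\lambda^{-\theta}N(\lambda)$ is asymptotic to a periodic function of $\log\lambda$. On the line this was confirmed in \cite{KL,SV,Naz}, and asymptotics of this kind in higher dimensions were recently obtained in \cite{W26}. Renewal theory does not tell whether the periodic function is nonconstant. For singular measures on the line A.~I.~Nazarov \cite{Naz} conjectured that it is, and this was proved for Cantor-type measures in \cite{VS,Ras15,Ras18}. These proofs use that a Cantor set in $\R$ can be split by finitely many points. For $d\geq2$ its pieces interact through the whole complement, and we know of no earlier result on nonconstancy, even for the four-corner Cantor set.

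Here we answer the question for all self-similar measures with totally disconnected support under the open set condition (OSC), in all dimensions and for all real powers of the Laplacian: the Weyl constant exists precisely in the nonlattice case. The strategy is taken from the proof by S.~Kombrink and S.~Winter \cite{KW} that nontrivial lattice self-similar subsets of $\R$ are not Minkowski measurable. Working in a strong feasible open set, they write the periodic function as a sum of terms whose kinks all have the same sign, so that no kink can be cancelled. Our terms are counting functions, and their jumps take the place of the kinks. The difficulty is that our decomposition is not exact, and its error could a priori cancel every jump. We exclude this by showing that the error is integrable on the logarithmic scale. Two further ideas come from the one-dimensional theory: summing logarithms of ratios of eigenvalues \cite{Ras15}, and detecting singularity through approximation by step functions \cite{VS}.

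Section~\ref{sec:prelim} fixes notation, reviews the literature and gives examples. The main results appear in Section~\ref{sec:results} and their proofs in Section~\ref{sec:proofs}. In Section~\ref{sec:gaps} we show that under strong separation the lattice property is also equivalent to the presence of spectral gaps.

\section{Preliminaries}\label{sec:prelim}

\subsection{Eigenvalue counting functions}
Fix $d\in\N$ and $s>0$, and put
\[
a(u):=\int_{\R^d}|\xi|^{2s}|\widehat u(\xi)|^2\,d\xi .
\]
For a bounded open set $\Omega\subset\R^d$ let $H(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $a^{1/2}$. If $\Omega$ lies in a ball of radius $R\geq1$, then by the Poincar\'e inequality and scaling
\begin{equation}\label{eq:poincare}
\|u\|_{H^s(\R^d)}\leq C R^s a(u)^{1/2},\qquad u\in H(\Omega).
\end{equation}
A finite Borel measure $\nu$ is \emph{admissible} for $\Omega$ if the natural map $C_c^\infty(\Omega)\to L^2(\nu)$ extends to a compact operator $\gamma\colon H(\Omega)\to L^2(\nu)$. Let $\sigma_1(\gamma)\geq\sigma_2(\gamma)\geq\dots$ be the nonzero singular values of $\gamma$. The numbers $\lambda_k:=\sigma_k(\gamma)^{-2}$ are the eigenvalues of the Dirichlet problem $(-\Delta)^su=\lambda u\nu$ in $\Omega$, understood in the weak sense. We write
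\[
N(\lambda;\nu,\Omega):=\#\{k\mid\lambda_k\leq\lambda\}.
\]
If $\phi$ is a similarity of ratio $r$ and $c>0$, then $a(u\circ\phi^{-1})=r^{d-2s}a(u)$, so that
\begin{equation}\label{eq:scaling}
N(\lambda;c\,\phi_*\nu,\phi\Omega)=N(c\,r^{2s-d}\lambda;\nu,\Omega).
\end{equation}
For a function $X$ on $(0,\infty)$ we use the dilation invariant norm
\[
\lognorm{X}:=\int_0^\infty|X(\lambda)|\,\frac{d\lambda}{\lambda}.
\]

\subsection{Self-similar measures, (non-)lattice systems and islands}
Let $\Sigma$ be a finite set with at least two elements. Let $(\phi_i)_{i\in\Sigma}$ be similarities of $\R^d$ with ratios $r_i\in(0,1)$, and let $(p_i)_{i\in\Sigma}$ be a probability vector with positive entries. They determine a self-similar set $F=\bigcup_i\phi_iF$ and a self-similar probability measure $\mu=\sum_ip_i(\phi_i)_*\mu$ with support $F$ \cite{Hut}. We assume OSC: there is a nonempty open set $O$, called \emph{feasible}, whose images $\phi_iO$ are pairwise disjoint subsets of $O$. Then $F\subset\overline O$. We also assume throughout that
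\begin{equation}\label{eq:rho}
\rho_i:=p_ir_i^{2s-d}<1\qquad\text{for all }i\in\Sigma .
\end{equation}
This is automatic if $2s\geq d$. It is sufficient for the admissibility of $\mu$ by Lemma~\ref{lem:upper}. It is also necessary for domains containing $F$, as one sees by testing with a bump function composed with $\phi_i^{-n}$. Define $\theta>0$ by
\[
\textstyle\sum_{i\in\Sigma}\rho_i^{\theta}=1 .
\]
The system is \emph{lattice} if the numbers $\log\rho_i$ generate a discrete subgroup of $\R$, and \emph{nonlattice} otherwise. In the lattice case the \emph{base} is the number $q\in(0,1)$ for which $\log q$ generates this subgroup. We say that $\mu$ \emph{has a Weyl constant} in $\Omega$ if $\lambda^{-\theta}N(\lambda;\mu,\Omega)$ converges as $\lambda\to\infty$.

For a word $w=w_1\cdots w_n\in\Sigma^*$ we write $\phi_w:=\phi_{w_1}\circ\dots\circ\phi_{w_n}$ and $F_w:=\phi_wF$. The numbers $r_w,p_w,\rho_w$ are the corresponding products, $w^-$ is $w$ without its last letter, and $[w]\subset\Sigma^{\N}$ is the set of sequences starting with $w$. Let $\pi\colon\Sigma^\N\to F$ be the coding map and $\mathbf p$ the Bernoulli measure on $\Sigma^\N$. For a Borel set $A\subset\Sigma^\N$ put $\mu_A:=\pi_*(\mathbf p|_A)$.

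An \emph{island} is a nonempty subset of $F$ that is open and closed in $F$ and is contained in some feasible open set. By \cite{Sch}, there is always a feasible open set that meets $F$. Hence every totally disconnected $F$, and in particular every $F$ of Hausdorff dimension less than $1$, has an island. The system is \emph{strongly separated} if the sets $F_i$ are pairwise disjoint. In this case all small open neighbourhoods $\{x\mid\operatorname{dist}(x,F)<\delta\}$ are feasible, and $F$ itself is an island.

\subsection{Known results on Weyl constants of self-similar measures}
The following summary is for orientation and is not used in the proofs.
\begin{enumerate}[label=(\roman*)]
\item For $d=1$, the asymptotics $N(\lambda)\sim\lambda^\theta G(\log\lambda)$, with $G$ constant in the nonlattice case and periodic in the lattice case, is due to \cite{KL,SV} for $s=1$ and to \cite{Naz} for integer $s$.
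\item For $d=s=1$ and lattice measures of Cantor type whose first-level intervals are separated, $G$ is nonconstant; see \cite{VS,Ras15,Ras18}, in increasing generality.
\item For $d\geq2$, two-sided estimates $N(\lambda)\asymp\lambda^\theta$ are proved in \cite{NS} for self-similar measures and in \cite{Tri} for Ahlfors regular measures.
\item For $d\geq2$ and $s=1$, renewal asymptotics are derived in \cite{W26}, under hypotheses that include connectedness of the underlying open set and a Poincar\'e--Wirtinger inequality on it.
\end{enumerate}
For the intrinsic Laplacians on p.c.f.\ fractals, which are different operators, nonconstancy can be deduced from localised eigenfunctions when these exist \cite{BK}. Our argument does not rely on such eigenfunctions.

\subsection{Examples}
For the Laplacian in the plane we have $\rho_i=p_i$ and $\theta=1$, so every system with equal weights is lattice. This includes the natural measure on the four-corner Cantor set. For the Laplacian in $\R^3$ and the natural measure on the cube of the middle-third Cantor set, $\rho_i=3/8$ and $\theta=\log8/\log(8/3)$.

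Islands also occur without strong separation. The maps $x\mapsto(x+b)/4$, $b\in\{0,1,6\}$, satisfy OSC, although their first-level pieces intersect and their feasible open sets are complicated \cite[Section~2.4]{KW}. The Cartesian square of the attractor is totally disconnected, so it has an island. Finally, divide the unit square into $25$ congruent squares and keep the bottom row and the central square. The attractor contains line segments, and its part in the central square is an island.

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\mu$ be a self-similar measure on $\R^d$ that satisfies OSC and \eqref{eq:rho}, and suppose that its support $F$ has an island. Let $\Omega\supset F$ be a bounded open set and put $N(\lambda):=N(\lambda;\mu,\Omega)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the system is nonlattice, then $\lambda^{-\theta}N(\lambda)$ has a positive and finite limit.
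\item If the system is lattice, then there are $q\in(0,1)$ and a nondecreasing function $N_\infty\colon(0,\infty)\to(0,\infty)$ with $N_\infty(\lambda/q)=q^{-\theta}N_\infty(\lambda)$ such that
\[
\lim_{n\to\infty}q^{n\theta}N(q^{-n}\lambda)=N_\infty(\lambda)
\]
at every continuity point of $N_\infty$. Moreover, $N_\infty'=0$ almost everywhere.
\end{enumerate}
\end{theorem}

The principal new assertion is the last one. A Weyl constant $C$ would force $N_\infty(\lambda)=C\lambda^\theta$ with $C>0$, which this assertion rules out.

\begin{corollary}\label{cor:iff}
A self-similar measure on $\R^d$ with totally disconnected support that satisfies OSC and \eqref{eq:rho} has a Weyl constant in a bounded open neighbourhood of its support if and only if the system is nonlattice.
\end{corollary}

\begin{remark}
Some assumption on $F$ is needed. Lebesgue measure on the unit cube is generated by a lattice system and obeys the classical Weyl law. We do not decide the lattice case for singular measures without islands, such as the natural measure on the Sierpi\'nski carpet.
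\end{remark}

The proof rests on the following estimate. It says that a separated part of a measure can be cut out at a finite cost, which does not depend on the measure.

\begin{theorem}\label{thm:cut}
Let $E$ be a compact subset of a bounded open set $U\subset\R^d$. For every $\eps>0$ there is a constant $C$ with the following property. Let $R\geq1$, let $\Omega$ be open with $U\subset\Omega\subset B(0,R)$, and let $\nu_1+\nu_2$ be admissible for $\Omega$, where $\nu_1,\nu_2$ are measures with $\supp\nu_1\subset E$ and $\nu_2(U)=0$. Then
\[
\lognorm{N(\,\cdot\,;\nu_1+\nu_2,\Omega)-N(\,\cdot\,;\nu_1,U)-N(\,\cdot\,;\nu_2,\Omega)}\leq CR^{\eps}.
\]
\end{theorem}

\begin{remark}
The function under the norm is integer valued. It therefore vanishes outside a set of finite logarithmic measure.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Cutting out a separated part -- Proof of Theorem~\ref{thm:cut}}
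Let $Y$ be the orthogonal complement of $H(U)$ in $H(\Omega)$. Fix $\chi\in C_c^\infty(U)$ with $\chi=1$ on $E$, and define
\[
M\colon Y\to H(U),\qquad Mh:=\chi h .
\]
Let $\gamma_j\colon H(\Omega)\to L^2(\nu_j)$ and $\gamma=(\gamma_1,\gamma_2)$ be the trace operators of $\nu_j$ and $\nu_1+\nu_2$. By approximation with smooth functions, $\gamma_2=0$ on $H(U)$ and $\gamma_1h=\gamma_1Mh$ for $h\in Y$. Thus $\gamma(y+h)=(\gamma_1(y+Mh),\gamma_2h)$ for $y\in H(U)$ and $h\in Y$. In other words,
\[
\gamma=\gamma_0S,\qquad\text{where}\quad \gamma_0:=\gamma_1|_{H(U)}\oplus\gamma_2|_Y,\qquad S:=\begin{pmatrix}1&M\\0&1\end{pmatrix}.
\]
The counting function associated with $\gamma_0$ is $N(\,\cdot\,;\nu_1,U)+N(\,\cdot\,;\nu_2,\Omega)$.

We first show that for every $k\in\N$
\begin{equation}\label{eq:M}
\sigma_j(M)\leq C_kR^sj^{-k},\qquad j\geq1 .
\end{equation}
If $h\in Y$, then $f:=(-\Delta)^sh\in H^{-s}(\R^d)$ vanishes on $U$. Choose a smooth function $\psi$ that vanishes near $0$ and equals $1$ outside the unit ball, and put $b(\xi):=\psi(\xi)|\xi|^{-2s}$. Choose $\chi'\in C_c^\infty(U)$ equal to $1$ near $\supp\chi$. Then
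\[
\chi h=\chi\,(1-\psi)(D)h+\chi\, b(D)(1-\chi')f .
\]
The multiplier $1-\psi$ has compact support. The convolution kernel of $b(D)$ is smooth away from the origin and decreases rapidly together with all its derivatives, and $\chi$ and $1-\chi'$ have separated supports. Hence both terms are smoothing. With \eqref{eq:poincare} we get
\[
\|\chi h\|_{H^{s+kd}}\leq C_k\|h\|_{H^s}\leq C_kR^sa(h)^{1/2}.
\]
On functions supported in $\supp\chi$, the embedding $H^{s+kd}\to H^s$ has singular values $O(j^{-k})$. This proves \eqref{eq:M}.

By the singular value decomposition of $M$, the operator $S$ is the orthogonal sum of an identity and the blocks $\left(\begin{smallmatrix}1&\sigma_j(M)\\0&1\end{smallmatrix}\right)$. The $j$th block has determinant $1$, so its singular values are $\tau_j$ and $1/\tau_j$ with $1\leq\tau_j\leq1+\sigma_j(M)$. Therefore $(SS^*)^{1/2}=S_+S_-^{-1}$ with commuting operators $S_\pm\geq1$, each of determinant $P:=\prod_j\tau_j$. By \eqref{eq:M}, for $k\geq2$,
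\[
\log P\leq\int_0^\infty\log(1+C_kR^sx^{-k})\,dx= C_k'R^{s/k}.
\]

Put $\gamma_+:=\gamma_0S_+$. The operators $\gamma,\gamma_0,\gamma_+$ have the same rank. Since $1\leq S_+^2$ and $SS^*\leq S_+^2$, we have $\sigma_j(\gamma_+)\geq\sigma_j(\gamma_0)$ and $\sigma_j(\gamma_+)\geq\sigma_j(\gamma)$ for all $j$. Moreover, $\gamma_+=\gamma_0(SS^*)^{1/2}S_-$, and $\gamma_0(SS^*)^{1/2}$ has the same singular values as $\gamma$. We apply Horn's inequality $\|\bigwedge^n(AB)\|\leq\|\bigwedge^nA\|\,\|\bigwedge^nB\|$ to both factorisations of $\gamma_+$ and obtain
\[
\prod_{j\leq n}\frac{\sigma_j(\gamma_+)}{\sigma_j(\gamma_0)}\leq P,\qquad
\prod_{j\leq n}\frac{\sigma_j(\gamma_+)}{\sigma_j(\gamma)}\leq P .
\]
All factors are at least $1$, so $\sum_j|\log\sigma_j(\gamma)-\log\sigma_j(\gamma_0)|\leq2\log P$. The norm in the theorem is at most twice this sum. Choosing $k\geq\max\{2,s/\eps\}$ finishes the proof. \qed

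\subsection{A priori bounds}
The minimal words $v$ with $\rho_v\leq t<1$ satisfy $\sum\rho_v^\theta=1$ and $\rho_v\geq t\min_i\rho_i$. Counting their proper prefixes gives
\begin{equation}\label{eq:count}
\#\{v\in\Sigma^*\mid\rho_v>t\}\leq Ct^{-\theta},\qquad t>0 .
\end{equation}
The next lemma uses the piecewise polynomial approximation of Birman and Solomyak \cite{BS}.

\begin{lemma}\label{lem:upper}
There is a constant $C_0$ such that, for every Borel set $A\subset\Sigma^\N$ and every bounded open set $\Omega'$, the measure $\mu_A$ is admissible for $\Omega'$ and
\[
N(\lambda;\mu_A,\Omega')\leq C_0\big(1+\#\{v\in\Sigma^*\mid [v]\cap A\neq\varnothing,\ \rho_v>1/(C_0\lambda)\}\big).
\]
\end{lemma}

\begin{proof}
Let $Q$ be a half-open dyadic cube of side $\ell(Q)\leq1/2$. Let $\Sigma(Q)$ be the set of words $v$ with $r_v\leq\ell(Q)<r_{v^-}$, $F_v\cap Q\neq\varnothing$ and $[v]\cap A\neq\varnothing$. Put $\rho(Q):=\max_{v\in\Sigma(Q)}\rho_v$, with $\max\varnothing:=0$. By OSC, $\#\Sigma(Q)$ is uniformly bounded \cite{Hut}, so
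\[
\mu_A(Q)\,\ell(Q)^{2s-d}\leq C\rho(Q).
\]
If $Q'\subset Q$ and $\ell(Q')=2^{-k}\ell(Q)$, then every word in $\Sigma(Q')$ extends a word in $\Sigma(Q)$ by at least $ck-1$ letters. By \eqref{eq:rho} it follows that $\rho(Q')\leq\min\{1,C\beta^k\}\rho(Q)$ for some fixed $\beta<1$.

For integer $s$ put $[u]_Q^2:=\int_Q|\nabla^su|^2$. For $s=m+\sigma$ with $m\in\N_0$ and $0<\sigma<1$ put
\[
[u]_Q^2:=\int_Q\int_Q\frac{|\nabla^mu(x)-\nabla^mu(y)|^2}{|x-y|^{d+2\sigma}}\,dx\,dy .
\]
The quantity $[u]_Q^2$ is superadditive in $Q$, and $[u]^2_{\R^d}$ is a constant multiple of $a(u)$. Let $\Pi_Q$ be the projection in $L^2(Q)$ onto the polynomials of degree less than $s$. The Poincar\'e inequality $\|u-\Pi_Qu\|_{L^2(Q)}\leq C\ell(Q)^s[u]_Q$ shows that, on each child $Q'$ of $Q$,
\[
|\Pi_{Q'}u-\Pi_Qu|\leq C\ell(Q)^{s-d/2}[u]_Q .
\]
For smooth $u$ we write $u-\Pi_Qu$ as a telescoping sum over the generations of subcubes of $Q$. The $k$th term has squared norm at most $C\beta^k\rho(Q)[u]_Q^2$ in $L^2(\mu_A|_Q)$. Hence
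\begin{equation}\label{eq:local}
\int_Q|u-\Pi_Qu|^2\,d\mu_A\leq C\rho(Q)[u]_Q^2 .
\end{equation}

Given $t>0$, start with the cubes of side $1/2$ that meet $F$, and subdivide a cube as long as $\rho(Q)>t$. Each word belongs to $\Sigma(Q)$ for boundedly many $Q$. So the process ends with at most $C(1+n_t)$ cubes, where $n_t$ is the number of words $v$ with $[v]\cap A\neq\varnothing$ and $\rho_v>t$. Summing \eqref{eq:local} over these cubes, we see that the trace operator lies within distance $Ct^{1/2}$ of a bounded operator of rank at most $C(1+n_t)$. Both assertions follow.
\end{proof}

From now on we work under the hypotheses of Theorem~\ref{thm:main}. Let $E$ be an island, contained in the feasible open set $O$. Since $E$ has positive distance from $F\setminus E$, every $F_v$ with $v$ long enough is either contained in $E$ or disjoint from it. We replace the system by a high iterate. This changes neither $\mu$ nor $\theta$ nor the lattice property. We may thus assume that $\Sigma$ is the disjoint union of a nonempty set $V$ and a possibly empty set $W$ with
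\[
E=\textstyle\bigcup_{i\in V}F_i,\qquad F_j\cap E=\varnothing\quad\text{for }j\in W .
\]
Let $U$ be the open $\delta$-neighbourhood of $E$. We take $\delta$ so small that $U\subset O$, that $U\cap F=E$, and that $\Omega$ contains the $\delta$-neighbourhood of $F$. Then $\phi_wU\subset\Omega$ for every word $w$, and $\phi_wU\subset U$ if $w$ starts with a letter from $V$. Put $[wV]:=\bigcup_{i\in V}[wi]$ and
\[
N_0(\lambda):=N(\lambda;\mu|_E,U).
\]

\begin{lemma}\label{lem:order}
We have $N_0(\lambda)\leq C\lambda^\theta$ for all $\lambda>0$, and $N_0(\lambda)\geq c\lambda^\theta$ for large $\lambda$, where $c>0$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper} and \eqref{eq:count}, as $\mu|_E=\mu_{[V]}$ and $N_0$ vanishes near $0$.

For small $t$, there are at least $ct^{-\theta}$ words $w$ that start in $V$ and satisfy $\rho_w\leq t<\rho_{w^-}$. With $\chi\in C_c^\infty(U)$ equal to $1$ on $E$, the functions $\chi_w:=\chi\circ\phi_w^{-1}$ belong to $C_c^\infty(U)$ and have disjoint supports by OSC. Let $u=\sum_wc_w\chi_w$. For any two points at most two summands contribute to the integrand of $[u]^2_{\R^d}$, so
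\[
a(u)\leq2a(\chi)\sum_wc_w^2r_w^{d-2s},\qquad\text{while}\qquad\int_Eu^2\,d\mu\geq\mu(E)\sum_wc_w^2p_w .
\]
The min-max principle gives $N_0(C/t)\geq ct^{-\theta}$.
\end{proof}

\subsection{The renewal equation -- Proof of the limit relations in Theorem~\ref{thm:main}}
Fix $\theta'\in(0,\theta)$ with $\sum_{j\in W}\rho_j^{\theta'}<1$. Let $\mathcal T:=VW^*$ be the set of words that consist of one letter from $V$ followed by any number of letters from $W$. Then
\begin{equation}\label{eq:T}
\sum_{w\in\mathcal T}\rho_w^\theta=1,\qquad\sum_{w\in\mathcal T}\rho_w^{\theta'}<\infty,\qquad\sum_{w\in W^*}\rho_w^{\theta'}<\infty .
\end{equation}
The sets $[wV]$, $w\in\mathcal T$, are disjoint subsets of $[V]$. The sets $[wV]$, $w\in W^*$, are disjoint as well.

\begin{lemma}\label{lem:island}
Let $A\supset[wV]$ be a Borel set and let $\Omega'$ be open with $\phi_wU\subset\Omega'\subset\Omega$. Then
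\[
N(\lambda;\mu_A,\Omega')=N_0(\rho_w\lambda)+N(\lambda;\mu_{A\setminus[wV]},\Omega')+X(\lambda),\qquad\lognorm X\leq C\rho_w^{\theta'-\theta},
\]
where $C$ does not depend on $w$, $A$ or $\Omega'$.
\end{lemma}

\begin{proof}
We have $\mu_{[wV]}=p_w(\phi_w)_*(\mu|_E)$, so $N(\lambda;\mu_{[wV]},\phi_wU)=N_0(\rho_w\lambda)$ by \eqref{eq:scaling}. If $v\neq w$ has the same length as $w$, then $F_v\subset\phi_v\overline O$ misses the open set $\phi_wO$. If $j\in W$, then $F_{wj}$ misses $\phi_wU$. Hence $\mu_{A\setminus[wV]}(\phi_wU)=0$.

Pull everything back by $\phi_w^{-1}$ and apply Theorem~\ref{thm:cut} with $R=C/r_w$. This gives $\lognorm X\leq Cr_w^{-\eps}$. It remains to choose $\eps$ so small that $r_i^{\eps}\geq\rho_i^{\theta-\theta'}$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:forcing}
The functions
\[
z_0(\lambda):=N_0(\lambda)-\sum_{w\in\mathcal T}N_0(\rho_w\lambda),\qquad
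z(\lambda):=N(\lambda)-\sum_{w\in W^*}N_0(\rho_w\lambda)
\]
vanish near $0$ and are integrable with respect to $\lambda^{-\theta-1}d\lambda$.
\end{lemma}

\begin{proof}
The first claim is clear. Enlarge the constant $C_0$ of Lemma~\ref{lem:upper} so that $N_0(1/C_0)=0$. Enumerate $\mathcal T$ as $w^1,w^2,\dots$ with $\rho_{w^j}$ nonincreasing, and put $A_k:=[V]\setminus\bigcup_{j\leq k}[w^jV]$. Repeated use of Lemma~\ref{lem:island} gives
\begin{equation}\label{eq:cuts}
N_0(\lambda)=\sum_{j\leq k}N_0(\rho_{w^j}\lambda)+N(\lambda;\mu_{A_k},U)+\sum_{j\leq k}X_j(\lambda),\qquad\lognorm{X_j}\leq C\rho_{w^j}^{\theta'-\theta}.
\end{equation}
For given $\lambda$ let $k=k(\lambda)$ be the number of $j$ with $\rho_{w^j}>1/(C_0\lambda)$. Then $N_0(\rho_{w^j}\lambda)=0$ for $j>k$, so
\[
z_0(\lambda)=N(\lambda;\mu_{A_k},U)+\sum_{j\leq k}X_j(\lambda).
\]
A nonempty word $v$ with $[v]\cap A_k\neq\varnothing$ and $\rho_v>1/(C_0\lambda)$ starts in $V$. It cannot contain a second letter from $V$, since otherwise $[v]\subset[w^jV]$ for some $j\leq k$. So $v\in\mathcal T$. By Lemma~\ref{lem:upper} and \eqref{eq:T}, the first term is at most $C(1+\lambda^{\theta'})$, which is integrable at infinity. For the second term,
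\[
\sum_j\int_{1/(C_0\rho_{w^j})}^\infty|X_j(\lambda)|\,\lambda^{-\theta-1}d\lambda\leq C\sum_j\rho_{w^j}^{\theta}\lognorm{X_j}\leq C\sum_j\rho_{w^j}^{\theta'}<\infty .
\]
The same argument applies to $z$, with $\Sigma^\N$, $\Omega$, $W^*$ in place of $[V]$, $U$, $\mathcal T$.
\end{proof}

Put $f(t):=\ee^{-\theta t}N_0(\ee^t)$ and $\zeta(t):=\ee^{-\theta t}z_0(\ee^t)$. Then $f$ is bounded, $\zeta\in L^1(\R)$, both vanish on a left half-line, and
\[
f(t)=\sum_{w\in\mathcal T}\rho_w^\theta f(t+\log\rho_w)+\zeta(t).
\]
By \eqref{eq:T}, this is a renewal equation for a probability distribution with finite mean $\bar m$. The numbers $\log\rho_w$, $w\in\mathcal T$, generate the same group as the numbers $\log\rho_i$.

For $\psi\in C_c(\R)$ the function $\zeta*\psi$ is directly Riemann integrable, so the key renewal theorem \cite[Section~XI.1]{Fel} applies to $f*\psi$. In the nonlattice case it shows that $f(\cdot+t)$ converges in the sense of distributions to the constant $\bar m^{-1}\int\zeta$ as $t\to\infty$. In the lattice case let $q$ be the base of the iterated system and $\kappa:=-\log q$. Then $f(\cdot+n\kappa)$ converges in the same sense to the periodic function $\kappa\bar m^{-1}\sum_{j\in\Z}\zeta(\cdot+j\kappa)$.

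As $N_0$ is monotone, these statements imply pointwise convergence at all continuity points of the monotone version of the limit. The limits are positive by Lemma~\ref{lem:order}. This proves the limit relations of Theorem~\ref{thm:main} for $N_0$. Finally,
\[
\ee^{-\theta t}N(\ee^t)=\sum_{w\in W^*}\rho_w^\theta f(t+\log\rho_w)+\ee^{-\theta t}z(\ee^t),
\]
and the last term is in $L^1(\R)$. By dominated convergence and monotonicity, the same relations hold for $N$, with the limit multiplied by $\sum_{w\in W^*}\rho_w^\theta$. \qed

\subsection{Jumps do not cancel -- End of the proof of Theorem~\ref{thm:main}}
Let the system be lattice. For a function $g$ on $(0,\infty)$ write
\[
g^{(n)}(\lambda):=q^{n\theta}g(q^{-n}\lambda).
\]
Let $\mathcal N$ be the limit of $N_0^{(n)}$, so that $\mathcal N^{(n)}=\mathcal N$ for all $n$. Since $N_\infty$ is a multiple of $\mathcal N$, it remains to prove that $\mathcal N'=0$ almost everywhere on $I:=[1,1/q]$.

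Let $n_l$ be the number of words $w\in\mathcal T$ with $\rho_w=q^l$. By \eqref{eq:T} there is a random variable $\mathsf T$ with values in $\N$ and finite mean such that $\mathbb P(\mathsf T=l)=n_lq^{l\theta}$. Hence
\[
\eta_K:=\sum_{l>K}\mathbb P(\mathsf T>l)\to0\qquad\text{as }K\to\infty .
\]
We first split $\mathcal N$ into a step function, a monotone function and a small error.

\begin{lemma}\label{lem:split}
For each $K\in\N$ there are numbers $\beta_0,\dots,\beta_K\geq0$ with $\sum_i\beta_iq^{i\theta}\geq1-\eta_K$, a nondecreasing function $B\geq0$, and a function $X$ with $\lognorm X<\infty$, such that almost everywhere
\[
\mathcal N=A+B+X,\qquad\text{where}\quad A(\lambda):=\sum_{i=0}^K\beta_iN_0(q^i\lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cuts}, for each $m\in\N$ we can write
\begin{equation}\label{eq:level}
N_0(\lambda)=\sum_{l\leq m}n_lN_0(q^l\lambda)+R_m(\lambda)+Y_m(\lambda),
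\end{equation}
where $R_m\geq0$ is nondecreasing and $\lognorm{Y_m}\leq C\sum_{l\leq m}n_lq^{l(\theta'-\theta)}$. By \eqref{eq:T},
\begin{equation}\label{eq:Ysum}
\sum_mq^{m\theta}\lognorm{Y_m}\leq C\sum_ln_lq^{l\theta'}<\infty .
\end{equation}
Define $u_0:=1$ and $u_j:=\sum_{j'<j}u_{j'}n_{j-j'}$. Then $u_jq^{j\theta}$ is the probability that the random walk with steps distributed as $\mathsf T$ visits $j$. In particular, $u_j\leq q^{-j\theta}$.

Fix $n\geq1$. Evaluate \eqref{eq:level} at $q^j\lambda$ with $m=n+K-j$, multiply by $u_j$, and sum over $0\leq j<n$. The terms $N_0(q^j\lambda)$ with $0<j<n$ cancel, and we are left with
\[
N_0(\lambda)=\sum_{i=0}^Kb_{n,i}N_0(q^{n+i}\lambda)+B_n(\lambda)+Z_n(\lambda),\qquad b_{n,i}:=\sum_{j<n}u_jn_{n+i-j}.
\]
Here $B_n\geq0$ is nondecreasing, and $\lognorm{Z_n}\leq Cq^{-(n+K)\theta}$ by \eqref{eq:Ysum}. The number $b_{n,i}q^{(n+i)\theta}$ is the probability that the walk first enters $[n,\infty)$ at $n+i$. Therefore
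\[
1\geq\sum_{i=0}^Kb_{n,i}q^{(n+i)\theta}\geq1-\sum_{j<n}\mathbb P(\mathsf T>n+K-j)\geq1-\eta_K .
\]
After rescaling,
\[
N_0^{(n)}(\lambda)=\sum_{i=0}^Kb_{n,i}q^{n\theta}N_0(q^i\lambda)+B_n^{(n)}(\lambda)+Z_n^{(n)}(\lambda),\qquad\lognorm{Z_n^{(n)}}\leq Cq^{-K\theta}.
\]
The monotone functions $B_n^{(n)}$ are thus bounded in $L^1_{\mathrm{loc}}(0,\infty)$, hence locally uniformly bounded. By Helly's theorem, along a subsequence they converge to a function $B$, and the coefficients $b_{n,i}q^{n\theta}$ converge to numbers $\beta_i$. Then $Z_n^{(n)}$ converges almost everywhere to a function $X$, and $\lognorm X<\infty$ by Fatou's lemma.
\end{proof}

Fix $K$ and put $J:=[1,3/q]$. Rescaling the identity of Lemma~\ref{lem:split} gives
\[
\mathcal N=A^{(j)}+B^{(j)}+X^{(j)}\qquad\text{for all }j\in\N .
\]
As $j\to\infty$, the three terms behave as follows.
\begin{enumerate}[label=(\alph*)]
\item $A^{(j)}$ is a step function with at most $C_Kq^{-j\theta}$ jumps in $J$, by Lemma~\ref{lem:order}.
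\item $\|X^{(j)}\|_{L^1(J)}=o(q^{j\theta})$, because $\int_{q^{-j}}^\infty|X(\lambda)|\,d\lambda/\lambda\to0$.
\item $\limsup_jB^{(j)}(2/q)\leq C\eta_K$, with $C$ independent of $K$. Indeed, $A^{(j)}$ converges to $(\sum_i\beta_iq^{i\theta})\mathcal N$ in $L^1(J)$. So $\limsup_j\int_JB^{(j)}\leq\eta_K\int_J\mathcal N$, and $B^{(j)}$ is nonnegative and nondecreasing.
\end{enumerate}
Let $0<\tau<1$ and $L>0$. Put $h:=\tau q^{j\theta}$ and $D_hg(\lambda):=(g(\lambda+h)-g(\lambda))/h$. By (a), $D_hA^{(j)}$ vanishes on $I$ outside a set of measure at most $C_K\tau$. Moreover, $D_hB^{(j)}\geq0$ and $\int_ID_hB^{(j)}\leq B^{(j)}(2/q)$. Hence
\[
\int_I\min\{L,D_h\mathcal N\}\,d\lambda\leq LC_K\tau+B^{(j)}(2/q)+\frac2h\|X^{(j)}\|_{L^1(J)} .
\]
Let $j\to\infty$. Since $\mathcal N$ is monotone, $D_h\mathcal N\to\mathcal N'$ almost everywhere. By (b) and (c) we obtain
\[
\int_I\min\{L,\mathcal N'\}\,d\lambda\leq LC_K\tau+C\eta_K .
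\]
Letting first $\tau\to0$ and then $K\to\infty$ shows that $\mathcal N'=0$ almost everywhere on $I$. Theorem~\ref{thm:main} is proved. \qed

\section{Spectral gaps under strong separation}\label{sec:gaps}

Theorem~\ref{thm:main} describes the bulk of the eigenvalues. For strongly separated systems the oscillation can also be seen in individual eigenvalues.

\begin{theorem}\label{thm:gaps}
Let $\mu$ be a strongly separated self-similar measure on $\R^d$ that satisfies \eqref{eq:rho}. Let $\lambda_1\leq\lambda_2\leq\dots$ be its eigenvalues in a bounded open set $\Omega\supset F$. The following assertions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system is lattice.
\item The measure $\mu$ has no Weyl constant in $\Omega$.
\item $\limsup_{k\to\infty}\lambda_{k+1}/\lambda_k>1$.
\end{enumerate}
If they hold and $q$ is the base, then the closure of $\{q^n\lambda_k\mid n\in\Z,\ k\in\N\}$ has Lebesgue measure zero.
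\end{theorem}

\begin{proof}
Assertions (i) and (ii) are equivalent by Theorem~\ref{thm:main}. In the nonlattice case that theorem gives $\lambda_k\sim ck^{1/\theta}$, so (iii) implies (i).

Now assume (i), and write $\rho_i=q^{k_i}$ with $k_i\in\N$. In Section~\ref{sec:proofs} we may take $E=F$ and $V=\Sigma$, without passing to an iterate. Lemma~\ref{lem:island} for the empty word gives $\lognorm{N-N_0}<\infty$. Applied successively to all $i\in\Sigma$, it gives $\lognorm{N-\sum_iN_0(\rho_i\,\cdot)}<\infty$. Therefore the integer-valued function
\[
X(\lambda):=N(\lambda)-\sum_{i\in\Sigma}N(\rho_i\lambda)
\]
satisfies $\lognorm X<\infty$. By the Borel--Cantelli lemma, for almost every $\lambda>0$ we have $X(q^{-n}\lambda)=0$ for all large $n$.

Consider the integer sequence $x(\lambda):=(N(q^{-n}\lambda))_{n\in\Z}$. Its entries vanish for all sufficiently negative $n$. For almost every $\lambda$ they satisfy $x_n=\sum_ix_{n-k_i}$ for all large $n$. There are only countably many integer sequences with these two properties, so countably many level sets of $x$ cover almost all of $(0,\infty)$. Every entry of $x$ is nondecreasing in $\lambda$, so these level sets are intervals. Their interiors thus form an open set of full measure.

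If $(\alpha,\alpha')$ is one of these interiors, then $N$ is constant on $q^{-n}(\alpha,\alpha')$ for every $n\in\Z$. Hence $(\alpha,\alpha')$ contains no point $q^n\lambda_k$. This proves the last assertion. It also gives $\limsup_k\lambda_{k+1}/\lambda_k\geq\alpha'/\alpha>1$, which is (iii).
\end{proof}

\end{document}
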